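\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\s}{{\mathsf{s}}}
\newcommand{\D}{{\mathsf{D}}}

\begin{document}

\title{A Direct Proof of Luo's Theorem on Short Zero-Sum Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite abelian group $G$ of exponent $n$, the invariant $\eta(G)$ is the least length that forces a sequence over $G$ to have a nonempty zero-sum subsequence with at most $n$ terms. Luo proved that $\eta(G)=2\D(G)-n$ for every $p$-group whose Davenport constant $\D(G)$ is less than $2n$. We give a simpler, self-contained proof. The upper bound follows in one paragraph from Olson's formula for the Davenport constant, with no auxiliary invariants and no other zero-sum theorem.
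\end{abstract}

\section{Introduction}

Let $G$ be a nontrivial finite abelian group, written additively, and let $\exp(G)$ be its exponent. We write $C_n=\mathbb{Z}/n\mathbb{Z}$. A \emph{sequence} over $G$ is a finite multiset of elements of $G$, and its \emph{length} $|S|$ is its number of terms. We use multiplicative notation, so that $0^zS$ is the result of adjoining $z$ zeros to $S$. A \emph{zero-sum sequence} will always mean a \emph{nonempty} sequence whose terms add up to $0$. It is \emph{short} if it has at most $\exp(G)$ terms.

\begin{defn}
The \emph{Davenport constant} $\D(G)$ is the least $\ell$ such that any $\ell$ terms from $G$ contain a zero-sum subsequence. Requiring the subsequence to be short defines $\eta(G)$, and requiring it to have exactly $\exp(G)$ terms defines the \emph{Erd\H{o}s--Ginzburg--Ziv constant} $\s(G)$.
\end{defn}

All three invariants are known for groups of rank at most two \cite[Theorem~5.8.3]{GH}. Schmid and Zhuang predicted that a $p$-group of any rank obeys the same formulas, provided that its exponent is large.

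\begin{conj}[Schmid, Zhuang, {\cite[Conjecture~4.1]{SZ}}]
\label{conj:SZ}
Every finite abelian $p$-group $G$ with $\D(G)\leq 2\exp(G)-1$ satisfies
\[2\D(G)-1=\eta(G)+\exp(G)-1=\s(G).\]
\end{conj}

They proved this when $p$ is odd and $\D(G)=2\exp(G)-1$. Gao, Han, and Zhang \cite{GHZ} obtained the first equality under extra hypotheses, among them that $p$ is large relative to the rank. Luo then established it for all the groups in the conjecture.

\begin{thm}[Luo, {\cite[Theorem~1.6]{Luo}}]
\label{thm:main}
If $p$ is any prime and $G$ is a finite abelian $p$-group with $\D(G)\leq 2\exp(G)-1$, then
\[\eta(G)=2\D(G)-\exp(G).\]
\end{thm}

Luo's is the only proof of this theorem that we know of, and it is the one cited in recent applications such as \cite[Lemma~2.3]{GWY}. It has two stages. The first introduces invariants $\zeta_1(G),\dots,\zeta_{\exp(G)}(G)$, which restrict the residue of the length of a zero-sum subsequence, and evaluates them from \cite[Theorem~6.7]{GG}. This yields a zero-sum subsequence that is either short or longer than $\D(G)$. The second stage disposes of the long case by the following theorem.

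\begin{thm}[Fan, Gao, Wang, Zhong, Zhuang, {\cite[Theorem~2]{FGWZZ}}]
\label{thm:fan}
For $G$ as in Theorem~\ref{thm:main}, every zero-sum sequence over $G$ with more than $\D(G)$ terms has a short zero-sum subsequence.
\end{thm}

In this paper we prove Theorem~\ref{thm:main} without the invariants $\zeta_i$ and without Theorem~\ref{thm:fan}. We pad the given sequence with zeros until its length is $\D(G\oplus C_n)$, where $n=\exp(G)$. The padded sequence has fewer than $3n$ terms, so the zero-sum subsequence of length divisible by $n$ that it contains has at most $2n$ terms. Because of this bound, the long case is settled by the definition of $\D(G)$ alone.

The individual steps are not new. Passing to $G\oplus C_n$ and cutting a zero-sum sequence of length $2n$ in two is Olson's argument \cite{Olson2} for $\eta(C_p\oplus C_p)\leq 3p-2$. The same cut handles lengths up to $2n+1$ in the proof of Theorem~\ref{thm:fan}, where longer sequences need further arguments. Zeros are adjoined in that proof too, and Luo adjoins them one at a time to compare consecutive $\zeta_i$. Our contribution is to observe that the longer sequences never arise, so that a single padding reduces the whole upper bound to Olson's argument.

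Section~\ref{sec:tools} recalls Olson's formula and the standard lower bound for $\eta$, with proofs. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The last two sections are not needed for it: one recovers Luo's extension to $C_a\oplus G$, and the other records what the argument gives for an arbitrary $p$-group. We do not address the second equality in Conjecture~\ref{conj:SZ}.

\section{Background and Tools}
\label{sec:tools}

Both results in this section, and their proofs, are well known. They are included so that the proof of Theorem~\ref{thm:main} can be read without consulting any reference.

\begin{thm}[Kruyswijk, Olson, {\cite{Olson1}}]
\label{thm:olson}
If $G=C_{q_1}\oplus\cdots\oplus C_{q_r}$, where the $q_i$ are powers of a prime $p$, then $\D(G)=1+\sum_{i}(q_i-1)$.
\end{thm}

\begin{proof}
Let $e_i$ generate $C_{q_i}$. The sequence $\prod_i e_i^{q_i-1}$ has no zero-sum subsequence, which gives the lower bound.

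In the group algebra $\mathbb{F}_p[G]$, with basis $(X^g)_{g\in G}$, the elements $y_i=X^{e_i}-1$ satisfy $y_i^{q_i}=0$. Each $X^g$ is a product of powers of the $1+y_i$, so $1-X^g$ is a polynomial in the $y_i$ without constant term. Hence $\prod_{j=1}^{\ell}(1-X^{g_j})=0$ whenever $\ell>\sum_i(q_i-1)$. If $g_1\cdots g_\ell$ had no zero-sum subsequence, the coefficient of $X^0$ in this product would be $1$.
\end{proof}

\begin{lem}[Edel, Elsholtz, Geroldinger, Kubertin, Rackham, {\cite[Lemma~3.2]{EEGKR}}]
\label{lem:lower}
If $n\geq 2$ and $H$ is a finite abelian group, possibly trivial, whose exponent divides $n$, then
\[\eta(H\oplus C_n)\geq 2(\D(H)-1)+n.\]
\end{lem}

\begin{proof}
Put $d=\D(H)-1$, and choose a sequence $h_1\cdots h_d$ over $H$ with no zero-sum subsequence. Suppose that the sequence
\[(0,1)^{n-1}\prod_{i=1}^d (h_i,0)(h_i,1),\]
of length $2d+n-1$, has a short zero-sum subsequence $T$. The number of terms of $T$ with second coordinate $1$ is $0$ or $n$. So either $T$ uses only terms $(h_i,0)$, or it consists of $n$ terms with second coordinate $1$, not all equal to $(0,1)$. Either way, its first coordinates give a zero-sum subsequence of $h_1\cdots h_d$, a contradiction.
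\end{proof}

\section{Proof of the Main Result}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=\exp(G)$ and $D=\D(G)$, and write $G=H\oplus C_n$. Theorem~\ref{thm:olson} gives $\D(H)=D-n+1$ and $\D(G\oplus C_n)=D+n-1$. In particular $D\geq n$, and $\eta(G)\geq 2D-n$ by Lemma~\ref{lem:lower}.

Let $S$ be a sequence over $G$ of length $2D-n$, and put $z=2n-1-D$, so that $0\leq z<n$. Then
\[|0^zS|=D+n-1=\D(G\oplus C_n)<3n.\]
Replacing each term $g$ by $(g,1)\in G\oplus C_n$, we see that $0^zS$ has a zero-sum subsequence whose length is divisible by $n$, and hence is $n$ or $2n$. Delete the adjoined zeros from it. Since $z<n$, what remains is nonempty, so it is a zero-sum subsequence $T$ of $S$. If the length was $n$, then $T$ is short. If it was $2n$, then
\[D+1=2n-z\leq |T|\leq 2n.\]
In this case any $D$ terms of $T$ contain a zero-sum subsequence, whose complement in $T$ is nonempty and also has sum zero. One of these two parts has at most $n$ terms. Thus $\eta(G)\leq 2D-n$.
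\end{proof}

\section{Extension to \texorpdfstring{$C_a\oplus G$}{C\_a+G}}

Luo extended Theorem~\ref{thm:main} by the inductive method \cite[Section~5.7]{GH}, following \cite{GHZ} and using the value of $\D(C_a\oplus G)$ from \cite[Corollary~4.2.13]{GR}. We write out this standard deduction so that the extension is self-contained as well.

\begin{thm}[Luo, {\cite[Theorem~4.1]{Luo}}]
If $G$ is as in Theorem~\ref{thm:main} and $a$ is a positive integer prime to $p$, then $G'=C_a\oplus G$ satisfies $\eta(G')=2\D(G')-\exp(G')$.
\end{thm}

\begin{proof}
With $n$, $D$, and $H$ as above, $G'\cong H\oplus C_{an}$ has exponent $an$. It suffices to show that
\[\eta(G')=2D-n+(a-1)n\qquad\text{and}\qquad \D(G')=D+(a-1)n.\]
The lower bounds come from Lemma~\ref{lem:lower} and from the sequence $(0,1)^{an-1}\prod_i(h_i,0)$, with the $h_i$ as in the proof of that lemma.

Call a nonempty subsequence a \emph{block} if its sum lies in the summand $C_a$. By the pigeonhole principle applied to partial sums, any $a$ disjoint blocks include some whose union is a zero-sum sequence. From $2D-n+(a-1)n$ terms, Theorem~\ref{thm:main} lets us remove $a$ blocks of length at most $n$ in succession, which gives the upper bound for $\eta(G')$. From $D+(a-1)n$ terms it lets us remove $a-1$ such blocks, because $D+n\geq 2D-n$. At least $D$ terms remain, and they contain one more block. This gives the upper bound for $\D(G')$.
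\end{proof}

\section{Beyond Large Exponent}

The upper bound in Section~\ref{sec:main} uses only that $n$ is a power of $p$ with $n\leq D<2n$. The restriction $D<2n$ can be removed at no extra cost.

\begin{thm}
\label{thm:general}
Let $G$ be any finite abelian $p$-group, let $D=\D(G)$, and let $q\leq D$ be a power of $p$. Let $k$ be the largest multiple of $q$ not exceeding $D$. Then every sequence $S$ over $G$ of length $2D-k$ has a zero-sum subsequence of length at most $k$.
\end{thm}

\begin{proof}
Put $z=k+q-1-D$, so that $0\leq z<q$ and
\[|0^zS|=D+q-1=\D(G\oplus C_q)<k+2q.\]
As before, $0^zS$ has a zero-sum subsequence whose length is divisible by $q$, and hence is at most $k$ or exactly $k+q$. Deleting the adjoined zeros leaves a zero-sum subsequence $T$ of $S$ with $|T|\leq k$ or $D+1\leq |T|\leq k+q\leq 2k$. In the latter case $T$ splits into two zero-sum sequences, one of length at most $k$.
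\end{proof}

Bounds of this form have been proved for various classes of $p$-groups by Roy and Thangadurai \cite{RT}, Zhao \cite{Zhao}, and Zhao and Hong \cite{ZH}, and Theorem~\ref{thm:general} overlaps with their results. For example, it recovers two families from \cite{Zhao}: the groups $C_2^{2q-2}$ with $k=q$ a power of $2$, and the groups $C_p^r$ with $2\leq r\leq p+1$ and $k=(r-1)p$, for which we take $q=p$.

\end{document}
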